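\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dert}{\partial_t}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\f}{\mathbf f}
\newcommand{\n}{\mathbf n}
\newcommand{\hh}{\mathbf h}
\newcommand{\thet}{\vartheta}
\renewcommand{\S}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\NN}{\mathbf N}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\Tk}{\mathcal T_k}
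\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Navier--Stokes--Fourier system with dissipative heating]
{A short existence proof for the generalized Navier--Stokes--Fourier system
with dissipative heating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes--Fourier equations, dissipative heating,
non-Newtonian fluids, div--curl lemma, entropy equality}
\subjclass[2020]{35Q30, 35K61, 76A05}

\begin{abstract}
Abbatiello, Bul\'{\i}\v{c}ek and Lear proved that the equations of a buoyant
non-Newtonian fluid with dissipative heating have global weak solutions in three
dimensions for every growth exponent $p>6/5$, with stronger conclusions for $p>8/5$,
$p>9/5$ and $p\ge 11/5$. We give a simpler, self-contained proof. The parabolic
Lipschitz truncation is replaced by a div--curl lemma whose one-page proof uses only
the $L^r$ estimate for the linear heat equation. The approximate solutions come from one
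application of Schauder's theorem, and the entropy equality follows from a chain rule
with an error term.
\end{abstract}

\maketitle

\section{Introduction}

In the Oberbeck--Boussinesq model of thermal convection, the temperature drives the
flow through buoyancy, but the flow does not heat the fluid. When temperature
differences are large, two more terms must be kept in the heat equation: the viscous
dissipation and the work of the buoyancy force, see \cite{KRT}. For the resulting system
with a nonlinear viscous stress, Abbatiello, Bul\'{\i}\v{c}ek and Lear \cite{ABL}
constructed solutions for large data and long times. Our aim is to prove their theorem by
more elementary means.

\subsection{The system with dissipative heating}
Let $\Omega\subset\R^3$ be a bounded domain of class $\mathcal C^{1,1}$, let $T>0$, and put
$Q:=(0,T)\times\Omega$ and $\Gamma:=(0,T)\times\partial\Omega$. The velocity $\vv$, the
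pressure $\pi$ and the temperature $\thet$ are to satisfy in $Q$
\begin{subequations}\label{system}
\begin{align}
\dert\vv+\diver(\vv\otimes\vv)-\diver\S+\nabla\pi&=\thet\f,\qquad \diver\vv=0,\\
\dert\thet+\diver(\thet\vv)+\diver\mathbf q&=\S:\D\vv-\thet\,\vv\cdot\f .
\end{align}
\end{subequations}
Here $\D\vv$ is the symmetric part of $\nabla\vv$ and $\f$ is a given body force.

\subsection{Viscous stress and heat flux}
We take $\mathbf q=-\kappa(\thet)\nabla\thet$ and $\S=\S^*(\thet,\D\vv)$. The functions
$\kappa:\R\to(0,\infty)$ and
$\S^*:(0,\infty)\times\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ are continuous.
With some $p>6/5$ and positive constants
$\underline\kappa,\overline\kappa,\underline\nu,\overline\nu$, they satisfy for all
$\thet>0$ and all symmetric $\D_1,\D_2$
\begin{equation}\label{ass}
\begin{gathered}
\underline\kappa\le\kappa(\thet)\le\overline\kappa,\qquad
(\S^*(\thet,\D_1)-\S^*(\thet,\D_2)):(\D_1-\D_2)\ge0,\qquad \S^*(\thet,0)=0,\\
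\S^*(\thet,\D_1):\D_1\ge\underline\nu|\D_1|^p-\overline\nu,\qquad
|\S^*(\thet,\D_1)|\le\overline\nu(1+|\D_1|)^{p-1}.
\end{gathered}
\end{equation}
In particular $\S^*(\thet,\D_1):\D_1\ge0$. Strict monotonicity is not assumed.

\subsection{Boundary and initial conditions}
The wall is insulated and the fluid slips along it with friction coefficient $\alpha\ge0$:
\begin{equation}\label{bc}
\vv\cdot\n=0,\quad \alpha\vv_\tau+[\S\n]_\tau=0,\quad \mathbf q\cdot\n=0
\quad\text{on }\Gamma,\qquad \vv(0)=\vv_0,\quad\thet(0)=\thet_0\quad\text{in }\Omega .
\end{equation}
Here $\n$ is the outer normal and the subscript $\tau$ denotes the tangential part.

\section{Notion of solution and main theorem}

\subsection{Function spaces and classical tools}
We omit the measures in integrals and write $L^\rho L^\sigma$ for
$L^\rho(0,T;L^\sigma(\Omega))$, and similarly for other Bochner spaces. Let $W^{1,r}_\n$
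consist of the fields in $W^{1,r}(\Omega)^3$ with zero normal trace. Put
$V:=\{\vv\in W^{1,p}_\n:\diver\vv=0\}$, and let $H=L^2_{\n,\diver}$ be the closure of $V$ in
$L^2(\Omega)^3$. Since $p>6/5$, the embedding $V\hookrightarrow H$ is compact, and
\begin{equation}\label{orth}
\int_\Omega\vv\cdot\nabla\psi=0\qquad\text{for }\vv\in H,\ \psi\in W^{1,2}(\Omega).
\end{equation}
We use the Korn and Gagliardo--Nirenberg inequalities
\begin{equation}\label{korn}
\|\vv\|_{1,p}\le C(\|\D\vv\|_p+\|\vv\|_2),\qquad
\|\vv\|_{5p/3}^{5p/3}\le C\|\vv\|_2^{2p/3}\|\vv\|_{1,p}^p .
\end{equation}
The trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$, applied to
$|\vv|^r$ with $r>1$, gives
\begin{equation}\label{trace}
\int_\Gamma|\vv|^r\le C\big\||\vv|^{r-1}\big\|_{L^{p'}(Q)}\|\vv\|_{L^pW^{1,p}} .
\end{equation}
Weakly convergent sequences in $L^1$ are equi-integrable. Therefore
\begin{equation}\label{W}
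a^k\wto a\text{ in }L^1(Q),\quad b^k\to b\text{ in measure},\quad
\sup_k\|b^k\|_\infty<\infty\quad\Longrightarrow\quad a^kb^k\wto ab\text{ in }L^1(Q).
\end{equation}
We also use the Aubin--Lions lemma in the form \cite[Corollary~4]{Si}, where the time
derivative need only be bounded in $L^1$ in time, and the following two linear estimates,
valid for $1<r<\infty$.

\smallskip\noindent
\emph{The Neumann problem} \cite[Chapter~2]{Gr}. For $g\in L^r(\Omega)$ let
$\mathcal Bg:=\nabla\psi$, where $\Delta\psi=g-|\Omega|^{-1}\int_\Omega g$ in $\Omega$ and
$\nabla\psi\cdot\n=0$ on $\partial\Omega$. Then $\mathcal B:L^r(\Omega)\to W^{1,r}_\n$ is
bounded.

\smallskip\noindent
\emph{The heat equation} \cite{Jo}, \cite[Chapter~IV]{LSU}. Let $\mathcal E_\mu$ be the
fundamental solution of $\dert-\mu\Delta$ in $\R^{1+3}$, $\mu>0$. For compactly supported $g$,
\begin{equation}\label{CZ}
\mu\|\nabla^2(\mathcal E_\mu*g)\|_{L^r(\R^4)}\le C_r\|g\|_{L^r(\R^4)} .
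\end{equation}
The constant does not depend on $\mu$, as one sees by rescaling time.

\subsection{Weak and suitable weak solutions and main theorem}
We assume that
\begin{equation}\label{data}
\vv_0\in H,\qquad \thet_0>0\text{ a.e.},\qquad \thet_0,\ \log\thet_0\in L^1(\Omega),
\qquad\f\in L^\infty(Q)^3,
\end{equation}
and we put $q:=\max\{p,\frac{5p}{5p-6}\}$. Thus $q'=\min\{p',\frac{5p}6\}\le\frac{11}6$.
We denote the class of scalar test functions by
$\mathcal D:=\mathcal C_0^\infty([0,T);W^{1,\infty}(\Omega))$.

\begin{definition}[Weak solution]\label{D1}
A triplet $(\vv,\thet,\pi)$ is a weak solution to \eqref{system}, \eqref{bc} if
\begin{gather*}
\vv\in\mathcal C_{\rm weak}([0,T];H)\cap L^pV,\qquad\alpha\vv\in L^2(\Gamma),\qquad
\S:=\S^*(\thet,\D\vv)\in L^{p'}(Q),\\
0<\thet\in L^\infty L^1,\qquad\thet\in L^r(Q)\text{ for }1\le r<\tfrac53,\qquad
\thet\in L^rW^{1,r}\text{ for }1\le r<\tfrac54,\\
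\eta:=\log\thet\in L^\infty L^1\cap L^2W^{1,2},\qquad\pi\in L^{q'}(Q),\qquad
\textstyle\int_\Omega\pi(t)=0\text{ for a.a. }t,
\end{gather*}
and the following four conditions hold. For all
$\bphi\in\mathcal C_0^\infty([0,T);W^{1,q}_\n\cap L^\infty)$,
\begin{equation}\label{mom}
\int_Q\big(-\vv\cdot\dert\bphi+(\S-\vv\otimes\vv):\D\bphi\big)+\alpha\int_\Gamma\vv\cdot\bphi
=\int_Q(\pi\diver\bphi+\thet\f\cdot\bphi)+\int_\Omega\vv_0\cdot\bphi(0).
\end{equation}
For all nonnegative $\varphi\in\mathcal C_0^\infty([0,T))$,
\begin{equation}\label{glob}
-\int_Q\Big(\frac{|\vv|^2}2+\thet\Big)\dert\varphi+\alpha\int_\Gamma|\vv|^2\varphi
\le\int_\Omega\Big(\frac{|\vv_0|^2}2+\thet_0\Big)\varphi(0).
\end{equation}
For all nonnegative $\varphi\in\mathcal D$,
\begin{equation}\label{entr}
\int_Q\big(-\eta\dert\varphi+(\kappa(\thet)\nabla\eta-\eta\vv)\cdot\nabla\varphi\big)
\ge\int_Q\Big(\frac{\S:\D\vv}\thet+\kappa(\thet)|\nabla\eta|^2-\vv\cdot\f\Big)\varphi
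+\int_\Omega\varphi(0)\log\thet_0 .
\end{equation}
Finally,
\begin{equation}\label{init}
\lim_{t\to0_+}\big(\|\vv(t)-\vv_0\|_2+\|\thet(t)-\thet_0\|_1\big)=0 .
\end{equation}
\end{definition}

\begin{definition}[Suitable weak solution]\label{D2}
Let $p>9/5$. A weak solution is suitable if, for all $\varphi\in\mathcal D$,
\begin{multline}\label{loc}
-\int_Q\Big(\frac{|\vv|^2}2+\thet\Big)\dert\varphi
-\int_Q\Big(\Big(\frac{|\vv|^2}2+\thet+\pi\Big)\vv+\mathbf q-\S\vv\Big)\cdot\nabla\varphi
+\alpha\int_\Gamma|\vv|^2\varphi\\
=\int_\Omega\Big(\frac{|\vv_0|^2}2+\thet_0\Big)\varphi(0),
\end{multline}
and, for all nonnegative $\varphi\in\mathcal D$,
\begin{equation}\label{int}
\int_Q\big(-\thet\dert\varphi-(\thet\vv+\mathbf q)\cdot\nabla\varphi\big)
\ge\int_Q(\S:\D\vv-\thet\,\vv\cdot\f)\varphi+\int_\Omega\thet_0\varphi(0).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~2.1]{ABL}}]\label{main}
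Assume \eqref{ass} with $p>6/5$, and \eqref{data}. Then there is a weak solution. It
satisfies $\vv\in L^{(5p-2)/3}(\Gamma)$ and has the following further properties.
\begin{enumerate}
\item If $p>8/5$, then \eqref{glob} is an equality.
\item If $p>9/5$, then the solution is suitable.
\item If $p\ge11/5$, then \eqref{entr} and \eqref{int} are equalities, and
\begin{equation}\label{tail}
\lim_{m\to\infty}\int_{\{\thet>m\}}\frac{m|\nabla\thet|^2}{\thet^2}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Definition~\ref{D1} differs from the printed one in \cite{ABL} at two points. First, the
term $-\vv\cdot\f$ is missing from the weak entropy inequality there. It is present in the
differential form and in the approximate identities of that paper, and we have restored it.
Second, \cite{ABL} lists $\vv\in L^2(\Gamma)$ without the factor $\alpha$.
Theorem~\ref{main} gives this whenever $\alpha>0$ or $p\ge8/5$. For $\alpha=0$ and $p<8/5$
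we obtain only the exponent $(5p-2)/3$. In that case no boundary integral occurs in the weak
formulation, and the estimates of \cite{ABL} do not give the exponent $2$ either, because
they control the trace through the friction term.

The Newtonian problem was studied in \cite{NW}, and systems without buoyancy in
\cite{BFM,BMR09,ABK22,ABK26}. In the range $p>6/5$, the deepest step is to identify the weak
limit of the stress. For this, \cite{ABL} appeals to the parabolic Lipschitz truncation of
\cite{DRW}, see also \cite{BGMS}. The simplified solenoidal version \cite{BDS} and the recent
variant \cite{LSS} still construct such a truncation, which requires maximal functions, a
Whitney covering and a control of the time derivative of the truncated function. Our proof is
simpler in three respects.
\begin{itemize}
\item The stress is identified by Lemma~\ref{dc}, which is proved from \eqref{CZ} and
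Plancherel's theorem. No Lipschitz truncation is constructed or quoted.
\item The dissipation is averaged over small cells, which preserves its sign and its integral.
The approximate heat equation then falls under the $L^2$ theory. One fixed point argument
replaces the two Galerkin limits and the $L^1$ theory used in \cite{ABL}.
\item The entropy equality is derived for the limit itself. We do not have to prove strong
convergence of the temperature gradients, as is done in \cite{ABK22}.
\end{itemize}

Several ideas are borrowed. The truncations of the convective and coupling terms, the order of
the estimates in Section~\ref{s:est} and the test function behind \eqref{tail} follow
\cite{ABL}; the temperature estimates are of the type introduced in \cite{BG}. The treatment of
the pressure and of the initial temperature follows \cite{BMR07,BFM,BMR09}, and the use of the
tail estimate comes from the theory of renormalized solutions \cite{BM}. Stationary relatives
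of Lemma~\ref{dc} were proved by Lipschitz truncation in \cite{CDM,BuDS}. Splitting a field at
a level set and applying a singular integral to the pieces is familiar from estimates for
Jacobians \cite{Mi,GI} and from \cite{FM}, and our operator $U$ is a parabolic analogue of the
reflection of div--curl couples in \cite{IS}. The level-dependent diffusivity is the intrinsic
scaling used in \cite{KL,DRW}, and the choice among dyadic levels resembles that in
\cite{DMS,BDS}. We know of no earlier use of these devices that removes the Lipschitz
truncation from the present problem.

Section~\ref{s:app} introduces the approximation, whose solvability is shown in
Appendix~\ref{s:ex}. Section~\ref{s:lim} contains the uniform estimates, the div--curl lemma
and the limit passage.

\section{The approximating systems and their solutions}\label{s:app}

\subsection{Two elementary lemmas}
Each of the next two lemmas is used twice, once to construct the approximations and once in
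the limit. The first is a form of Minty's argument.

\begin{lemma}\label{minty}
Let $\Theta^k,\Theta$ be positive with $\Theta^k\to\Theta$ a.e.\ in $Q$. Let $\D^k\wto\D$ in
$L^p(Q;\R^{3\times3}_{\rm sym})$ and $\S^k:=\S^*(\Theta^k,\D^k)\wto\S$ in $L^{p'}(Q)$. Put
\[
d^k:=(\S^k-\S^*(\Theta^k,\D)):(\D^k-\D)\ge0 .
\]
Then $\S^k:\D^k-d^k\wto\S:\D$ in $L^1(Q)$. If $d^k\to0$ in measure, then $\S=\S^*(\Theta,\D)$.
\end{lemma}

\begin{proof}
For any symmetric $\B\in L^p(Q)$, dominated convergence gives
$\S^*(\Theta^k,\B)\to\S^*(\Theta,\B)$ in $L^{p'}(Q)$. Hence
\begin{align*}
R^k_\B&:=(\S^k-\S^*(\Theta^k,\B)):(\D^k-\B)-d^k\\
&\phantom{:}=\S^k:(\D-\B)-\S^*(\Theta^k,\B):(\D^k-\B)+\S^*(\Theta^k,\D):(\D^k-\D)
\end{align*}
converges weakly in $L^1(Q)$ to $(\S-\S^*(\Theta,\B)):(\D-\B)$. The choice $\B=0$ is the first
claim. By monotonicity $R^k_\B\ge-d^k$. If $d^k\to0$ in measure, the negative part of $R^k_\B$
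is equi-integrable and tends to zero in measure, so the weak limit is nonnegative. Take
$\B=\D\pm\lambda\mathbf C$ with a constant symmetric $\mathbf C$, divide by $\lambda$, and let
$\lambda\to0_+$.
\end{proof}

We call $f\in\mathcal C^1(\R)$ \emph{admissible} if $f'$ is bounded, Lipschitz and piecewise
$\mathcal C^1$. When $f$ is composed with a nonnegative function, we specify it only on
$[0,\infty)$ and extend it affinely.

\begin{lemma}\label{chain}
Let $u\in L^2W^{1,2}$, $\G\in L^2(Q)^3$, $g\in L^1(Q)$ and $\ep\ge0$. Suppose that
\[
\Big|\int_Q(-u\dert\varphi+\G\cdot\nabla\varphi-g\varphi)\Big|\le\ep\|\varphi\|_\infty
\]
for all $\varphi\in\mathcal D$ vanishing near $t=0$. Then, for these $\varphi$ and all
admissible $f$,
\[
\Big|\int_Q\big(-f(u)\dert\varphi+\G\cdot\nabla(f'(u)\varphi)-gf'(u)\varphi\big)\Big|
\le\ep\|f'\|_\infty\|\varphi\|_\infty .
\]
\end{lemma}

\begin{proof}
The hypothesis extends to bounded $\psi\in W^{1,2}(Q)$ vanishing near $t=0$ and $t=T$: extend
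$\psi$ across $\partial\Omega$, truncate at height $\|\psi\|_\infty$, and mollify. Let the
subscript $h$ denote mollification in time with an even nonnegative kernel, and take
$\psi=(f'(u_h)\varphi)_h$. We obtain the assertion with $u_h,\G_h,g_h$ in place of $u,\G,g$.
As $h\to0$, these converge strongly in $L^2W^{1,2}$, $L^2$ and $L^1$ on the support of
$\varphi$. Moreover $f'(u_h)\varphi\to f'(u)\varphi$ boundedly in measure and weakly in
$L^2W^{1,2}$, so we may pass to the limit.
\end{proof}

For transport terms we note the following identity. If $\vv\in H$,
$u\in W^{1,2}(\Omega)$, $\varphi\in W^{1,\infty}(\Omega)$, and $b=u$ or
$b=\min\{u_+,k\}$, then
\begin{equation}\label{transp}
\int_\Omega b\,\vv\cdot\nabla(f'(u)\varphi)=\int_\Omega f(b)\,\vv\cdot\nabla\varphi,
\end{equation}
provided that $bf'(u)\in W^{1,2}(\Omega)$. This follows from two applications of \eqref{orth},
because $f'(u)\nabla b=\nabla f(b)$.

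\subsection{The \texorpdfstring{$k$}{k}-approximation}
For $k\in\mathbb N$ put
\[
\Tk(s):=\min\{s_+,k\},\qquad g_k(s):=(1-s/k)_+,\qquad
\NN_k(\vv):=g_k(|\vv|^2)\,\vv\otimes\vv,
\]
and let $P_k$ be the nearest point projection of $\R^3$ onto $\{|\vv|\le k\}$. The map $P_k$ is
monotone and $1$-Lipschitz, and $|P_k(\vv)|^2\le P_k(\vv)\cdot\vv\le|\vv|^2$. Let $G_k$ be the
primitive of $g_k$ with $G_k(0)=0$, and put
$\Phi_k(\vv):=g_k(|\vv|^2)|\vv|^2-\frac12G_k(|\vv|^2)$. Then $|\Phi_k(\vv)|\le|\vv|^2$, and
$\Phi_k(\vv)\to\frac12|\vv|^2$ locally uniformly.

Split $\Omega$ into finitely many cells of positive measure and of diameter at most $1/k$. Let
$J_k$ replace a function of $x$ by its mean value on each cell. This operator is symmetric,
preserves signs and integrals, is a contraction in $L^1$ and in $L^\infty$, and maps
$L^1(\Omega)$ boundedly into $L^\infty(\Omega)$. For Lipschitz $\varphi$ we have
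$\|J_k\varphi-\varphi\|_\infty\le C(\varphi)/k$. By density, $J_k\psi\to\psi$ in $L^1(Q)$ for
every $\psi\in L^1(Q)$.

For a matrix field $\mathbf M$ on $\Omega$ and vector fields $\mathbf a$ on $\partial\Omega$
and $\mathbf b$ on $\Omega$, define $\Pi=\Pi[\mathbf M,\mathbf a,\mathbf b]$ by duality:
\[
\int_\Omega\Pi\,g=\int_\Omega\mathbf M:\nabla\mathcal Bg
+\int_{\partial\Omega}\mathbf a\cdot\mathcal Bg-\int_\Omega\mathbf b\cdot\mathcal Bg
\qquad\text{for all }g .
\]
This function has zero mean and depends linearly on $(\mathbf M,\mathbf a,\mathbf b)$. For
$1<r<\infty$,
\begin{equation}\label{Pi}
\|\Pi\|_r\le C_r(\|\mathbf M\|_r+\|\mathbf a\|_{r,\partial\Omega}+\|\mathbf b\|_r).
\end{equation}
If $r\le2$, then $\|\mathbf b\|_r$ may be replaced by $\|\mathbf b\|_{6/5}$, because
$W^{1,r'}\hookrightarrow L^6$.

\begin{lemma}\label{approx}
For every $k$ there are $\vv\in\mathcal C([0,T];H)\cap L^pV$ and
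$0\le\thet\in\mathcal C([0,T];L^2(\Omega))\cap L^2W^{1,2}$ with $\vv(0)=\vv_0$ and
$\thet(0)=\Tk(\thet_0)$ and with the following properties. Put
\begin{gather*}
\Theta:=\thet+1/k,\qquad\S:=\S^*(\Theta,\D\vv),\qquad
F:=J_k(\S:\D\vv)-\Tk(\thet)\,\vv\cdot\f,\\
\pi:=\Pi[\S-\NN_k(\vv),\,\alpha P_k(\vv),\,\Tk(\thet)\f]\in L^{p'}(Q).
\end{gather*}
Then $\dert\vv\in L^{p'}(0,T;(W^{1,p}_\n)^*)$, and for all $\bphi\in W^{1,p}_\n$ and a.a.\ $t$
\begin{equation}\label{momk}
\langle\dert\vv,\bphi\rangle+\int_\Omega(\S-\NN_k(\vv)):\nabla\bphi
+\alpha\int_{\partial\Omega}P_k(\vv)\cdot\bphi
=\int_\Omega(\pi\diver\bphi+\Tk(\thet)\f\cdot\bphi).
\end{equation}
Moreover, for all $\tau\in[0,T]$, all $\varphi\in\mathcal C^\infty([0,T];W^{1,\infty}(\Omega))$
and all admissible $f$,
\begin{multline}\label{kink}
\Big[\int_\Omega\frac{|\vv|^2}2\varphi\Big]_0^\tau
+\int_0^\tau\!\!\int_\Omega\Big(-\frac{|\vv|^2}2\dert\varphi
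+\big(\S\vv-(\Phi_k(\vv)+\pi)\vv\big)\cdot\nabla\varphi\Big)
+\alpha\int_0^\tau\!\!\int_{\partial\Omega}P_k(\vv)\cdot\vv\,\varphi\\
=\int_0^\tau\!\!\int_\Omega(\Tk(\thet)\,\vv\cdot\f-\S:\D\vv)\varphi,
\end{multline}
\begin{multline}\label{renk}
\Big[\int_\Omega f(\thet)\varphi\Big]_0^\tau
+\int_0^\tau\!\!\int_\Omega\Big(-f(\thet)\dert\varphi
+\big(\kappa(\Theta)\nabla f(\thet)-f(\Tk(\thet))\vv\big)\cdot\nabla\varphi\Big)\\
=\int_0^\tau\!\!\int_\Omega\big(f'(\thet)F-f''(\thet)\kappa(\Theta)|\nabla\thet|^2\big)\varphi .
\end{multline}
\end{lemma}

The proof is given in Appendix~\ref{s:ex}.

\section{Limit in the approximating systems}\label{s:lim}

\subsection{Uniform estimates}\label{s:est}
In this subsection $(\vv,\thet,\pi)$ is the solution from Lemma~\ref{approx}, and all bounds
are independent of $k$. We use \eqref{kink} and \eqref{renk} with $\varphi=1$.

Add \eqref{kink} to \eqref{renk} with $f(s)=s$. Since $J_k$ preserves integrals, the right-hand
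sides cancel, and
\begin{equation}\label{E1}
\tfrac12\|\vv(\tau)\|_2^2+\|\thet(\tau)\|_1
+\alpha\int_0^\tau\!\!\int_{\partial\Omega}P_k(\vv)\cdot\vv
\le\tfrac12\|\vv_0\|_2^2+\|\thet_0\|_1 .
\end{equation}
Next take $f(s)=\log(\delta+s)$ with $0<\delta\le1$. We have
$f'(\thet)F\ge-|\vv\cdot\f|$, $f(\thet)\le\thet$ and $f(\thet(0))\ge-|\log\thet_0|$. Hence
\begin{equation}\label{E2}
\|\log(\delta+\thet)\|_{L^\infty L^1}+\|\nabla\log(\delta+\thet)\|_{L^2(Q)}\le C,
\end{equation}
where $C$ does not depend on $\delta$.

Now take $f(s)=(1+s)^a$ with $0<a<1$, and put $z:=(1+\thet)^{a/2}$. By \eqref{E1}, $z$ is
bounded in $L^\infty L^2$. We drop the nonnegative term $f'(\thet)J_k(\S:\D\vv)$ and use
\eqref{E1} and $\|z\|_4^2\le\ep\|\nabla z\|_2^2+C_\ep\|z\|_2^2$ to get
\[
\int_Q|\nabla z|^2\le C_a\Big(1+\int_Qz^2|\vv|\Big)
\le C_a\Big(1+\int_0^T\|z\|_4^2\Big)\le C_a+\frac12\int_Q|\nabla z|^2 .
\]
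So $z$ is bounded in $L^2W^{1,2}$. For $1\le\sigma\le3a$, the Gagliardo--Nirenberg inequality
gives
$\|1+\thet\|_\sigma^\rho=\|z\|_{2\sigma/a}^{2\rho/a}\le C\|z\|_{1,2}^{3\rho(1/a-1/\sigma)}$.
Taking $a$ close to $1$, we conclude that
\begin{equation}\label{E3}
\thet\text{ is bounded in }L^\rho L^\sigma\quad\text{if }\rho\ge1,\ 1\le\sigma<3
\text{ and }\frac2\rho+\frac3\sigma>3 .
\end{equation}
This covers $L^r(Q)$ for $r<5/3$, as well as $L^{5/4}L^2$ and $L^2L^{6/5}$. Since
$\nabla\thet=\frac2a(1+\thet)^{1-a/2}\nabla z$, H\"older's inequality shows that $\thet$ is
also bounded in $L^rW^{1,r}$ for $r<5/4$.

We can now return to \eqref{kink}, which yields
\begin{equation}\label{E4}
\tfrac12\|\vv(\tau)\|_2^2+\int_0^\tau\!\!\int_\Omega\S:\D\vv
\le\tfrac12\|\vv_0\|_2^2+C\int_0^\tau\|\thet\|_2\le\tfrac12\|\vv_0\|_2^2+C\tau^{1/5}.
\end{equation}
By \eqref{ass} and \eqref{korn}, $\vv$ is bounded in $L^pV\cap L^{5p/3}(Q)$ and $\S$ in
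$L^{p'}(Q)$. Thus $\S-\NN_k(\vv)$ is bounded in $L^{q'}(Q)$. Also $\alpha P_k(\vv)$ is bounded
in $L^2(\Gamma)$, $\Tk(\thet)\f$ is bounded in $L^2L^{6/5}$, and $q'<2$. Finally, $F$ and
$\kappa(\Theta)\nabla\thet-\Tk(\thet)\vv$ are bounded in $L^1(Q)$. Therefore \eqref{Pi},
\eqref{momk} and \eqref{renk} give
\begin{equation}\label{E5}
\|\pi\|_{L^{q'}(Q)}+\|\dert\vv\|_{L^{q'}(0,T;(W^{1,q}_\n)^*)}
+\|\dert\thet\|_{L^1(0,T;W^{3,2}(\Omega)^*)}\le C .
\end{equation}

\subsection{A parabolic div--curl lemma}
The following lemma takes the place of the Lipschitz truncation. Its proof rests on the
observation that, if $\dert\ww=\diver\B$, then $\B+\mu\nabla\ww$ is the image of
$\B-\mu\nabla\ww$ under an operator that is an isometry of $L^2$ and is bounded in every $L^r$,
$1<r<\infty$, uniformly in $\mu>0$.

\begin{lemma}\label{dc}
Let $p,s\in(1,\infty)$. Let the integrable vector fields $\ww^k,\hh^k$ and matrix fields
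$\B^k,\HH^k$ vanish outside a fixed compact set $K\subset\R^{1+3}$ and satisfy
\[
\dert\ww^k=\diver(\B^k+\HH^k)+\hh^k\qquad\text{in the sense of distributions on }\R^{1+3}.
\]
Assume that $e^k:=|\nabla\ww^k|^p+|\B^k|^{p'}$ is bounded in $L^1$, that $\HH^k\to0$ in $L^s$,
and that $\hh^k\wto0$ in $L^s$. If $R^k\wto0$ in $L^1(K)$ and
\[
a^k:=\B^k:\nabla\ww^k+R^k\ge0,
\]
then $a^k\to0$ in measure on $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: the isometry.} Fix $\Lambda>0$ and put $\mu:=\Lambda^{1/p'-1/p}$. Define
\[
U\X:=\X+2\mu\nabla\diver(\mathcal E_\mu*\X).
\]
By \eqref{CZ}, $U$ is bounded in $L^r(\R^4)$ for $1<r<\infty$, with a norm independent of
$\Lambda$. On each row of $\X$ it acts as the Fourier multiplier
$I-2\mu\,\xi\otimes\xi/(i\tau+\mu|\xi|^2)$. This matrix is the identity on $\xi^\perp$, and it
multiplies $\xi$ by the number $(i\tau-\mu|\xi|^2)/(i\tau+\mu|\xi|^2)$ of modulus one. So $U$
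is an isometry of $L^2(\R^4)$.

Put $\X^k:=\B^k-\mu\nabla\ww^k$ and $\Y^k:=\B^k+\mu\nabla\ww^k$. As $\ww^k$ has compact
support, its equation gives $\ww^k=\mathcal E_\mu*(\diver(\X^k+\HH^k)+\hh^k)$. Hence
\begin{equation}\label{YUX}
\Y^k=U\X^k+\mathbf Z^k,\qquad
\mathbf Z^k:=2\mu\nabla\diver(\mathcal E_\mu*\HH^k)+2\mu\nabla(\mathcal E_\mu*\hh^k).
\end{equation}
For fixed $\Lambda$ we have $\mathbf Z^k\to0$ in $L^1(K)$. For the first term this follows from
\eqref{CZ}. For the second, note that $\nabla\mathcal E_\mu$ is locally integrable, and
approximate it in $L^1(K-K)$ by a smooth kernel. The convolution of a smooth kernel with
$\hh^k$ tends to zero pointwise and boundedly on $K$.

\emph{Step 2: splitting at the level $\Lambda$.} We omit the index $k$ and put
$E:=K\cap\{e\le\Lambda\}$. The fields $\X$ and $\Y$ are bounded on $E$, uniformly in $k$. Multiply
\eqref{YUX} by $\Y\chi_E$ and write $\X=\X\chi_E+\X\chi_{K\setminus E}$. For any
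$r\in(1,\infty)$ this gives
\[
\|\Y\chi_E\|_2^2\le\tfrac12\|\Y\chi_E\|_2^2+\tfrac12\|\X\chi_E\|_2^2
+C_r\|\Y\chi_E\|_r\|\X\chi_{K\setminus E}\|_{r'}+o(1),
\]
where $o(1)\to0$ as $k\to\infty$ with $\Lambda$ fixed. Since
$|\Y|^2-|\X|^2=4\mu\,\B:\nabla\ww$, we obtain
\begin{equation}\label{key}
\int_E\B:\nabla\ww\le\frac{C_r}{2\mu}\|\Y\chi_E\|_r\|\X\chi_{K\setminus E}\|_{r'}+o(1).
\end{equation}
Let $y:=e/\Lambda$ and $\gamma:=\min\{1/p,1/p'\}$. By the choice of $\mu$, both $|\X|$ and
$|\Y|$ are at most $\Lambda^{1/p'}(y^{1/p}+y^{1/p'})$. This is at most
$2\Lambda^{1/p'}y^\gamma$ on $E$, and at most $2\Lambda^{1/p'}y^{1-\gamma}$ on $K\setminus E$.
Take $r=2/\gamma$. Using $\Lambda^{2/p'}/\mu=\Lambda$ and Young's inequality, we deduce from
\eqref{key} that
\begin{equation}\label{key2}
\int_E\B:\nabla\ww\le C\Lambda\Big(\int_Ey^2+\int_{K\setminus E}y^{r'(1-\gamma)}\Big)+o(1)
=C\int_Ke\,\omega(e/\Lambda)+o(1).
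\end{equation}
Here $\omega(y):=\min\{y,y^{-\gamma/(2-\gamma)}\}$ and $C$ depends only on $p$.

\emph{Step 3: averaging over levels.} Put
$\ep(\Lambda):=\sup_k\int_{\{e^k>\Lambda\}}(1+|R^k|)$. By Chebyshev's inequality and the
equi-integrability of $R^k$, $\ep(\Lambda)$ decreases to zero as $\Lambda\to\infty$. Since
$\int_KR^k\to0$, inequality \eqref{key2} implies
\[
\int_K\min\{a^k,1\}\le\int_Ea^k+|K\setminus E|
\le C\int_Ke^k\omega(e^k/\Lambda)+\ep(\Lambda)+o(1).
\]
The sum $\sum_{j\in\mathbb Z}\omega(2^{-j}y)$ is bounded uniformly in $y\ge0$, since it is
dominated by two geometric series. We average the last inequality over
$\Lambda=2^{N+1},\dots,2^{2N}$ and find
\[
\limsup_{k\to\infty}\int_K\min\{a^k,1\}\le\frac CN\sup_k\|e^k\|_1+\ep(2^N).
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\subsection{Limit as \texorpdfstring{$k\to\infty$}{k tends to infinity}}
We now write $\vv^k,\thet^k,\pi^k,\Theta^k,\S^k,F^k$ for the objects of Lemma~\ref{approx}.

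\subsubsection{Convergence results and the momentum equation}
The uniform estimates, the Aubin--Lions lemma and the Arzel\`a--Ascoli theorem give a
subsequence along which $\vv^k\to\vv$ and $\thet^k\to\thet$ in $L^1(Q)$ and a.e., and
\begin{gather*}
\vv^k\wto\vv\text{ in }L^pV,\qquad\vv^k(t)\wto\vv(t)\text{ in }H\text{ for all }t\in[0,T],
\qquad\thet^k\wto\thet\text{ in }L^rW^{1,r}\text{ for }r<\tfrac54,\\
\S^k\wto\S\text{ in }L^{p'}(Q),\qquad\pi^k\wto\pi\text{ in }L^{q'}(Q).
\end{gather*}
Here $\vv$ is weakly continuous and $\vv(0)=\vv_0$. The condition in \eqref{E3} is open, so
interpolation and \eqref{trace} yield
\begin{equation}\label{strong}
\begin{gathered}
\vv^k\to\vv\text{ in }L^5L^2\text{ and in }L^r(Q)\text{ for }r<\tfrac{5p}3,\qquad
\thet^k\to\thet\text{ and }\Tk(\thet^k)\to\thet\text{ in }L^{5/4}L^2,\\
\vv^k\to\vv\text{ and }P_k(\vv^k)\to\vv\text{ in }L^r(\Gamma)\text{ for }r<\tfrac{5p-2}3 .
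\end{gathered}
\end{equation}
We may also assume a.e.\ convergence on $\Gamma$. In particular,
$f(\Tk(\thet^k))\vv^k\to f(\thet)\vv$ in $L^1(Q)$ for every Lipschitz $f$. Inequality
\eqref{trace} also gives $\vv\in L^{(5p-2)/3}(\Gamma)$.

All uniform bounds pass to the limit. Letting $k\to\infty$ and then $\delta\to0$ in \eqref{E2},
we see that $\thet>0$ a.e.\ and that $\eta=\log\thet\in L^\infty L^1\cap L^2W^{1,2}$. Moreover,
by dominated convergence,
\begin{equation}\label{logd}
\log(\delta+\thet)\to\eta\quad\text{in }L^2W^{1,2}\quad\text{as }\delta\to0 .
\end{equation}

Fix $1<s<\min\{q',5/4\}$. By Vitali's theorem, $\NN_k(\vv^k)\to\vv\otimes\vv$ in $L^s(Q)$. Thus
every term of \eqref{momk} converges, weakly in the space in which it was bounded in
Section~\ref{s:est}. We obtain
\begin{equation}\label{moml}
\langle\dert\vv,\bphi\rangle+\int_\Omega(\S-\vv\otimes\vv):\nabla\bphi
+\alpha\int_{\partial\Omega}\vv\cdot\bphi=\int_\Omega(\pi\diver\bphi+\thet\f\cdot\bphi)
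\end{equation}
for all $\bphi\in W^{1,q}_\n$ and a.a.\ $t$. This implies \eqref{mom}.

\subsubsection{Identification of the stress}
Write $\pi^k=\pi_1^k+\pi_2^k$ with $\pi_1^k:=\Pi[\S^k,0,0]$. By \eqref{Pi} and \eqref{strong},
$\pi^k_1\wto\pi_1$ in $L^{p'}(Q)$ and $\pi^k_2\to\pi_2$ strongly in $L^s(Q)$, where
$\pi_1+\pi_2=\pi$. Put
\[
\uu^k:=\vv^k-\vv,\qquad\G_1^k:=\S^k-\S-(\pi_1^k-\pi_1)I,\qquad
\G_2^k:=\vv\otimes\vv-\NN_k(\vv^k)-(\pi_2^k-\pi_2)I .
\]
Then $\G_1^k\wto0$ in $L^{p'}(Q)$ and $\G_2^k\to0$ in $L^s(Q)$. Take
$\zeta\in\mathcal C_0^\infty(Q)$. By \eqref{momk} and \eqref{moml}, the fields
\begin{gather*}
\ww^k:=\zeta\uu^k,\qquad\B^k:=\zeta\G_1^k,\qquad\HH^k:=\zeta\G_2^k,\\
\hh^k:=\zeta(\Tk(\thet^k)-\thet)\f+\uu^k\dert\zeta-(\G_1^k+\G_2^k)\nabla\zeta
\end{gather*}
satisfy the hypotheses of Lemma~\ref{dc}. Let $d^k$ be as in Lemma~\ref{minty}, with
$\D^k=\D\vv^k$ and $\Theta=\thet$. Since $\diver\uu^k=0$, we have
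$\zeta^2d^k=\B^k:\nabla\ww^k+R^k$, where
\[
R^k:=\zeta^2(\S-\S^*(\Theta^k,\D\vv)):\D\uu^k-\zeta\G_1^k:(\uu^k\otimes\nabla\zeta).
\]
In each of these two products, one factor converges strongly and the other weakly to zero in
the dual space. So $R^k\wto0$ in $L^1$, and Lemma~\ref{dc} shows that $\zeta^2d^k\to0$ in
measure. As $\zeta$ is arbitrary, $d^k\to0$ in measure on $Q$, and Lemma~\ref{minty} gives
$\S=\S^*(\thet,\D\vv)$.

Lemma~\ref{minty} also describes the limit of the heat source. For $\psi\in L^\infty(Q)$, the
symmetry of $J_k$ and \eqref{W} give
\[
\int_Q\psi\,J_k(\S^k:\D\vv^k-d^k)=\int_Q(\S^k:\D\vv^k-d^k)\,J_k\psi\to\int_Q\S:\D\vv\,\psi .
\]
Consequently,
\begin{equation}\label{source}
F^k-J_kd^k\wto F:=\S:\D\vv-\thet\,\vv\cdot\f\quad\text{in }L^1(Q),
\qquad\text{and}\qquad J_kd^k\ge0 .
\end{equation}

\subsubsection{Total energy}
Add \eqref{kink} to \eqref{renk} with $f(s)=s$, $\tau=T$ and $\varphi\in\mathcal D$:
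\begin{multline*}
-\int_Q\Big(\frac{|\vv^k|^2}2+\thet^k\Big)\dert\varphi
-\int_Q\Big(\big(\Phi_k(\vv^k)+\Tk(\thet^k)+\pi^k\big)\vv^k
-\kappa(\Theta^k)\nabla\thet^k-\S^k\vv^k\Big)\cdot\nabla\varphi\\
+\alpha\int_\Gamma P_k(\vv^k)\cdot\vv^k\varphi
=\int_\Omega\Big(\frac{|\vv_0|^2}2+\Tk(\thet_0)\Big)\varphi(0)
+\int_Q\S^k:\D\vv^k\,(J_k\varphi-\varphi).
\end{multline*}
The last integral is $O(1/k)$. If $\varphi\ge0$ depends only on $t$, Fatou's lemma on $\Gamma$
gives \eqref{glob}. If $p>8/5$, then $(5p-2)/3>2$, so the boundary term converges by
\eqref{strong}. This proves assertion (1). If $p>9/5$, then $5p/3>\max\{3,q\}$. Hence
$\Phi_k(\vv^k)\vv^k\to\frac12|\vv|^2\vv$ and $\pi^k\vv^k\wto\pi\vv$ in $L^1(Q)$. The other terms
converge by \eqref{strong} and \eqref{W}, and we get \eqref{loc}.

\subsubsection{Internal energy and entropy}
Let $f(s)$ be one of the functions $s$, $\sqrt{1+s}$ and $\log(\delta+s)$. We claim that for
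all nonnegative $\varphi\in\mathcal D$
\begin{multline}\label{ren}
\int_Q\Big(-f(\thet)\dert\varphi
+\big(\kappa(\thet)\nabla f(\thet)-f(\thet)\vv\big)\cdot\nabla\varphi\Big)\\
\ge\int_Q\big(f'(\thet)F-f''(\thet)\kappa(\thet)|\nabla\thet|^2\big)\varphi
+\int_\Omega f(\thet_0)\varphi(0).
\end{multline}
Indeed, the left-hand side of \eqref{renk} converges by \eqref{strong} and \eqref{W}. Since
$f'\ge0$, \eqref{source} and \eqref{W} give
$\liminf\int_Qf'(\thet^k)F^k\varphi\ge\int_Qf'(\thet)F\varphi$. Since $f''\le0$ is bounded and
continuous, the fields $(-f''(\thet^k)\kappa(\Theta^k)\varphi)^{1/2}\nabla\thet^k$ converge
weakly in $L^1(Q)$ by \eqref{W}, and the $L^2$ norm is lower semicontinuous under this
convergence. This proves \eqref{ren}.

The choice $f(s)=s$ is \eqref{int}. For $f(s)=\log(\delta+s)$ we let $\delta\to0$. We use
\eqref{logd}, monotone convergence for $\S:\D\vv/(\delta+\thet)$, and dominated convergence for
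the force and the initial term. The result is \eqref{entr}.

\subsubsection{Attainment of the initial conditions}
By \eqref{E4}, $\limsup_{t\to0}\|\vv(t)\|_2\le\|\vv_0\|_2$. Together with weak continuity this
gives $\vv(t)\to\vv_0$ in $L^2$. Now let $t\to0$ through those Lebesgue points of
$\thet:(0,T)\to L^1(\Omega)$ at which the limit form of \eqref{E1} holds. Then
$\limsup\|\thet(t)\|_1\le\|\thet_0\|_1$. In \eqref{ren} take $f(s)=\sqrt{1+s}$, and let $\varphi$
approximate $\chi_{[0,t]}\phi$ with $0\le\phi\in W^{1,\infty}(\Omega)$. This gives
\[
\liminf_{t\to0}\int_\Omega\sqrt{1+\thet(t)}\,\phi\ge\int_\Omega\sqrt{1+\thet_0}\,\phi .
\]
Because $\sqrt{1+\thet(t)}$ is bounded in $L^2$, the same holds for all nonnegative
$\phi\in L^2(\Omega)$, in particular for $\phi=\sqrt{1+\thet_0}$. Expanding the square, we get
$\|\sqrt{1+\thet(t)}-\sqrt{1+\thet_0}\|_2\to0$, so $\thet(t)\to\thet_0$ in $L^1$. On the
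remaining null set of times we put $\thet(t):=\thet_0$. This proves \eqref{init}. We have now
constructed a weak solution and proved assertions (1) and (2).

\subsubsection{The equalities for \texorpdfstring{$p\ge11/5$}{p at least 11/5}}
In this range $q=p$, so $\vv$ is an admissible test function in \eqref{moml}. This gives
\[
\int_Q\S:\D\vv=\tfrac12\|\vv_0\|_2^2-\tfrac12\|\vv(T)\|_2^2-\alpha\int_\Gamma|\vv|^2
+\int_Q\thet\,\vv\cdot\f .
\]
We compare this with \eqref{kink} for $\varphi=1$ and use $\vv^k(T)\wto\vv(T)$. It follows that
$\limsup\int_Q\S^k:\D\vv^k\le\int_Q\S:\D\vv$, so $d^k\to0$ in $L^1(Q)$ by Lemma~\ref{minty}. By
\eqref{source}, $F^k\wto F$ in $L^1(Q)$. Hence \eqref{int} is an equality, and the functions
$F^k$ are equi-integrable.

For $m\ge1$ let $\ell_m(s):=\int_0^s\min\{1,m/\sigma\}\,{\rm d}\sigma$. Take
$f(s)=s-\ell_m(s)$ and $\varphi=1$ in \eqref{renk}. We have $0\le f\le s\chi_{\{s>m\}}$,
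$0\le f'\le\chi_{\{s>m\}}$ and $f''=ms^{-2}\chi_{\{s>m\}}$. Therefore
\begin{equation}\label{tailk}
\int_{\{\thet^k>m\}}\kappa(\Theta^k)\frac{m|\nabla\thet^k|^2}{(\thet^k)^2}
\le\ep_m:=\int_{\{\thet_0>m\}}\thet_0+\sup_j\int_{\{\thet^j>m\}}|F^j| .
\end{equation}
Since $|\{\thet^j>m\}|\le C/m$, equi-integrability gives $\ep_m\to0$. The left-hand side of
\eqref{tailk} is at least $\underline\kappa m\|\nabla\log\max\{\thet^k,m\}\|^2_{L^2(Q)}$, so
\eqref{tail} follows by weak lower semicontinuity.

It remains to prove the entropy equality. Let $\varphi\in\mathcal D$ vanish near $t=0$, and take
$f=\ell_m$ in \eqref{renk}. By \eqref{tailk}, the term containing $f''$ is at most
$\ep_m\|\varphi\|_\infty$ in absolute value, and all the other terms converge as $k\to\infty$.
So the hypothesis of Lemma~\ref{chain} holds with
\[
u=\ell_m(\thet),\qquad\G=\kappa(\thet)\nabla u-u\vv,\qquad g=\ell_m'(\thet)F,\qquad\ep=\ep_m .
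\]
Here $u\in L^2W^{1,2}$ because $|\nabla u|\le m|\nabla\eta|$. Also $u\vv\in L^2(Q)$, because
$\ell_m$ grows logarithmically and $5p/3>2$. We apply the lemma with $f(s)=\log(\delta+s)$ and
use \eqref{transp}. For $\lambda_m:=\log(\delta+\ell_m(\thet))$ this yields
\[
\Big|\int_Q\Big(-\lambda_m\dert\varphi
+(\kappa(\thet)\nabla\lambda_m-\lambda_m\vv)\cdot\nabla\varphi
-\kappa(\thet)|\nabla\lambda_m|^2\varphi
-\frac{\ell_m'(\thet)F\varphi}{\delta+\ell_m(\thet)}\Big)\Big|
\le\frac{\ep_m}\delta\|\varphi\|_\infty .
\]
By concavity $s\ell_m'(s)\le\ell_m(s)$, so $|\nabla\lambda_m|\le|\nabla\eta|$. Also
$\log\delta\le\lambda_m\le\log(\delta+\thet)$, and the second inequality is an equality where
$\thet\le m$. By dominated convergence, $\lambda_m\to\log(\delta+\thet)$ in $L^2W^{1,2}$ as
$m\to\infty$. Thus \eqref{ren} with $f(s)=\log(\delta+s)$ is an equality for $\varphi$
vanishing near $t=0$.

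For general $\varphi\in\mathcal D$, we cut $\varphi$ off near $t=0$ and use that
$f(\thet(t))\to f(\thet_0)$ in $L^1(\Omega)$ by \eqref{init}. The equality persists. Letting
$\delta\to0$ as before, we obtain equality in \eqref{entr}. The proof of Theorem~\ref{main} is
complete. \qed

\appendix
\section{Solvability of the \texorpdfstring{$k$}{k}-approximation: proof of
Lemma~\ref{approx}}\label{s:ex}

Here $k$ is fixed, and constants may depend on it. We use two textbook existence results.

\smallskip\noindent
\emph{Monotone equations} \cite[Chapter~2]{Li}, \cite[Chapter~8]{Ro}. Let $A(t):V\to V^*$ be
monotone, continuous and measurable in $t$. Suppose that
$\|A(t)\vv\|_{V^*}\le C(1+\|\vv\|_V^{p-1})$ and $\langle A(t)\vv,\vv\rangle\ge c[\vv]^p-C$, where
$[\,\cdot\,]$ is a seminorm with $\|\vv\|_V\le C([\vv]+\|\vv\|_2)$. Then for
$\mathbf b\in L^{p'}V^*$, the problem $\dert\vv+A\vv=\mathbf b$, $\vv(0)=\vv_0$, has a unique
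solution $\vv\in L^pV\cap\mathcal C([0,T];H)$ with $\dert\vv\in L^{p'}V^*$.

\smallskip\noindent
\emph{Linear equations} \cite[Chapter~III]{LSU}. Let $a$ be measurable with
$\underline\kappa\le a\le\overline\kappa$. Let $\mathbf b\in L^2(Q)^3$, $g\in L^1L^2$ and
$u_0\in L^2(\Omega)$. Then the problem $\dert u-\diver(a\nabla u-\mathbf b)=g$, $u(0)=u_0$, with
zero flux through $\Gamma$, has a unique weak solution in $L^2W^{1,2}$. It belongs to
$\mathcal C([0,T];L^2(\Omega))$, and its norms in both spaces are bounded in terms of the norms
of the data.

\subsection{The fixed point}
Given $(\bar\vv,\bar\thet)\in\mathcal X:=L^2(Q)^3\times L^2(Q)$, put
$\Theta:=|\bar\thet|+1/k$. First we find $\vv$ with $\vv(0)=\vv_0$ such that, with
$\S:=\S^*(\Theta,\D\vv)$,
\begin{equation}\label{A1}
\langle\dert\vv,\bphi\rangle+\int_\Omega\S:\D\bphi
+\alpha\int_{\partial\Omega}P_k(\vv)\cdot\bphi
=\int_\Omega\big(\NN_k(\bar\vv):\D\bphi+\Tk(\bar\thet)\f\cdot\bphi\big)
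\end{equation}
for all $\bphi\in V$. Then we solve, with zero flux through $\Gamma$ and
$\thet(0)=\Tk(\thet_0)$,
\begin{equation}\label{A2}
\dert\thet-\diver\big(\kappa(\Theta)\nabla\thet-\Tk(\bar\thet)\vv\big)
=J_k(\S:\D\vv)-\Tk(\bar\thet)\,\vv\cdot\f .
\end{equation}
The functions $\NN_k$, $P_k$ and $\Tk$ are bounded. Testing \eqref{A1} with $\vv$ therefore
bounds $\vv$ in $L^\infty H\cap L^pV$, and then $\dert\vv$ in $L^{p'}V^*$, independently of
$(\bar\vv,\bar\thet)$. Hence the right-hand side of \eqref{A2} is bounded in $L^1L^2$. So $\thet$
is bounded in $L^\infty L^2\cap L^2W^{1,2}$, and $\dert\thet$ is bounded in
$L^1(0,T;W^{1,2}(\Omega)^*)$. By the Aubin--Lions lemma, the map
$(\bar\vv,\bar\thet)\mapsto(\vv,\thet)$ sends $\mathcal X$ into a compact subset of $\mathcal X$.

To prove continuity, let $(\bar\vv_n,\bar\thet_n)\to(\bar\vv,\bar\thet)$ in $\mathcal X$. It is
enough to argue along subsequences, so we may assume a.e.\ convergence. Let $d_n$ be as in
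Lemma~\ref{minty}, formed from $\Theta_n$, $\D\vv_n$ and $\D\vv$. Test the difference of the
equations \eqref{A1} with $\vv_n-\vv$. As $P_k$ is monotone,
\begin{multline*}
\sup_t\|\vv_n-\vv\|_2^2+\int_Qd_n\le C\Big(\|\S^*(\Theta_n,\D\vv)-\S\|_{L^{p'}(Q)}
+\|\NN_k(\bar\vv_n)-\NN_k(\bar\vv)\|_{L^{p'}(Q)}\\
+\|\Tk(\bar\thet_n)-\Tk(\bar\thet)\|_{L^{p'}(Q)}\Big).
\end{multline*}
The right-hand side tends to zero by dominated convergence. Thus $\vv_n\to\vv$ in $L^2(Q)$ and
weakly in $L^pV$, and Lemma~\ref{minty} gives $\S_n:\D\vv_n\wto\S:\D\vv$ in $L^1(Q)$. So every
limit point of $\thet_n$ solves \eqref{A2}, and $\thet_n\to\thet$ in $L^2(Q)$ by uniqueness. By
Schauder's theorem the map has a fixed point $(\vv,\thet)$.

\subsection{The temperature}
We apply Lemma~\ref{chain} with $\ep=0$ to \eqref{A2} and use \eqref{transp} with
$b=\Tk(\thet)$. Since $\thet\in\mathcal C([0,T];L^2(\Omega))$, this gives \eqref{renk}, for the
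moment with $\Theta=|\thet|+1/k$. Take $\varphi=1$ and
$f(s)=\int_0^s\max\{-1,\min\{\sigma,0\}\}\,{\rm d}\sigma$. Then $f''\ge0$ and $f(\thet(0))=0$.
Also $f'(\thet)F\le0$, because $f'\le0$ and $f'\Tk=0$. So $\int_\Omega f(\thet(\tau))\le0$ for all
$\tau$. As $f\ge0$ and $f>0$ on $(-\infty,0)$, this means that $\thet\ge0$.

\subsection{The pressure and the kinetic energy}
By \eqref{Pi}, $\pi\in L^{p'}(Q)$. For $\bphi\in W^{1,p}_\n$, the field
$\bphi-\mathcal B\diver\bphi$ belongs to $V$, and $\int_\Omega\vv\cdot\mathcal B\diver\bphi=0$ by
\eqref{orth}. Using this field in \eqref{A1} and recalling the definition of $\Pi$, we get
\eqref{momk} and the regularity of $\dert\vv$.

We may therefore test \eqref{momk} with $\vv\varphi$. The time derivative is handled by
mollification in time, as in Lemma~\ref{chain}. For the convective term, note that
$G_k(|\vv|^2)\vv\in W^{1,p}_\n$ and
$\NN_k(\vv):\nabla\vv=\frac12\diver(G_k(|\vv|^2)\vv)$. Hence
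\[
\int_\Omega\NN_k(\vv):\nabla(\vv\varphi)=\int_\Omega\Phi_k(\vv)\,\vv\cdot\nabla\varphi .
\]
This gives \eqref{kink} and completes the proof of Lemma~\ref{approx}. \qed

\end{document}
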